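\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\opk}{\mathrm{op}K^{0}}
\newcommand{\Kgr}{K_0^{\mathrm{gr}}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Spec}{Spec}
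\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Virtual pullbacks for obstruction theories of any length]{Virtual pullbacks in $K$-theory for obstruction theories of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $K$-theoretic virtual pullbacks from obstruction theories of arbitrary length, and prove that they are bivariant and functorial. They exist in every localization in which the higher obstruction spaces of even degree have invertible Euler classes, and no weaker pointwise condition on these spaces suffices. As applications, we obtain a virtual localization formula for Deligne--Mumford stacks without global resolutions, and virtual structure sheaves for Artin stacks in equivariant Donaldson--Thomas theory.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
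Following Manolache's construction for Chow groups \cite{Ma}, Qu attached to a Deligne--Mumford (DM) morphism $f\colon X\to Y$ with a perfect obstruction theory a virtual pullback on the Grothendieck groups $K_0$ of coherent sheaves. He proved that it is a bivariant class $f^!\in\opk(X\to Y)$ and that it is functorial \cite[Theorem 2.6, Proposition 2.11]{Qu}. The obstruction theory must have Tor-amplitude in $[-1,0]$.

Many natural obstruction theories are longer. That of a map between two virtually smooth stacks can reach degree $-2$, and so can that of a stack of sheaves on a threefold. In this note we extend Qu's theorem to obstruction theories of any length.

Let $E\to\bL_f$ be an obstruction theory, where $E$ is an arbitrary perfect complex. For a point $x$ of $X$, write $E|_x$ for the restriction to the residual gerbe $\cG_x$. We call the vector bundles $h^{-j}(E|_x)$, $j\ge2$, the \emph{higher obstruction spaces}. When $\cG_x$ is neutral they are representations of the stabilizer of $x$. Let $S$ be a multiplicative subset of the Grothendieck ring $K^0(X)$ of perfect complexes. We say that $E$ is \emph{$S$-admissible} if
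\begin{equation}\tag{A}\label{A}
\Lambda_{-1}\bigl(h^{-2i}(E|_x)\bigr)\ \text{is a unit in }S^{-1}K^0(\cG_x)\quad\text{for all $x$ and all $i\ge1$.}
\end{equation}
Here $\Lambda_{-1}(V)=\sum(-1)^n[\Lambda^nV]$. There is no condition in odd degrees, and a perfect obstruction theory is admissible for $S=\{1\}$.

\begin{mainthm}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be morphisms between algebraic stacks of finite presentation over a noetherian ring, and let $h=g\circ f$.
\begin{enumerate}
\item An $S$-admissible obstruction theory for $f$ defines a class
\[
f^!\in S^{-1}\opk(X\to Y).
\]
It is compatible with base change and commutes with all bivariant classes. In the situation of \cite{Qu} it is Qu's virtual pullback.
\item Let $f^*E_g\to E_h\to E_f$ be a compatible triple of obstruction theories. If $E_f$ is $S$-admissible, $E_g$ is $S'$-admissible and $f^*S'\subset S$, then $E_h$ is $S$-admissible and
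\[
h^!=f^!\circ g^!.
\]
\item Condition \eqref{A} is optimal. Let $V_2,\dots,V_n$ be vector bundles on a gerbe $\cG$ over a field, let $S\subset K^0(\cG)$, and suppose that some $\Lambda_{-1}(V_{2i})$ is not a unit in $S^{-1}K^0(\cG)$. Then there is a compatible triple over $\cG$ such that $E_g$ and $E_h$ are admissible, $E_f$ has higher obstruction spaces $V_2,\dots,V_n$ at every point, and no class $c\in S^{-1}\opk(X\to Y)$ satisfies $h^!=c\circ g^!$.
\end{enumerate}
\end{mainthm}

Part (1) says in particular that a single element of $S$ clears the denominators of $f^!$ after every base change. We assume no quotient presentation of $X$ and no global resolution of $E$.

In amplitude $\ge-1$, morphisms that are not DM were treated by Khan \cite{Kh} for quasi-smooth derived stacks, and virtual classes of Artin stacks were constructed by Aranha and Pstr\k{a}gowski \cite{AP}. For longer complexes, the closest result is due to Aranha, Khan, Latyntsev, Park and Ravi \cite{AKLPR}. They define Gysin maps in localized equivariant Chow groups when a torus acts trivially on $X$, the complex has amplitude $\ge-2$, and its fixed part has amplitude $\ge-1$. Halpern-Leistner's non-abelian localization theorem \cite{HL} allows cotangent complexes of any amplitude. It takes place in completed $K$-groups, and outside the quasi-smooth case the fundamental class is part of its input. For a scheme with a torus action, one can also take the fixed point formula as the definition of a virtual class. All three approaches work on a locus where a torus splits the complex into weight spaces, and no such locus is given in the Main Theorem. The square root pullbacks for symmetric three-term complexes \cite{OT,Pa} are a different construction.

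\subsection{}
We fix a noetherian ring $k$. Our constructions pass through higher and derived stacks, even when $X$ and $Y$ are ordinary algebraic stacks. So a \emph{stack} is a derived Artin $n$-stack for some $n$, locally almost of finite presentation over $k$, quasi-compact and with quasi-compact iterated diagonals. Fiber products and functors are derived, and \emph{amplitude} means cohomological Tor-amplitude. The source and target of a morphism carrying an obstruction theory are always classical.

\subsection{}
We explain the construction. Put $P=E[-1]$, and let $\bV(P)$ be the associated linear stack over $X$. As in the two-term case, specialization and the obstruction theory give a map $K_0(Y)\to K_0(\bV(P))$. What is missing is a pullback along the zero section, which no longer has finite Tor-amplitude.

We keep track of the scaling action on $\bV(P)$, as Thomas \cite{Th} does for two-term complexes. The restriction of a graded sheaf to the zero section is bounded in each weight. It therefore defines a Laurent series in $K_0(X)(\!(t)\!)$, and we want the value of this series at $t=1$. For $E=V[2]$ the series is $1/\Lambda_{-t}(V)$, which explains \eqref{A}.

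Two facts make this work in general. First, a polynomial $p\in K^0(X)[t^{\pm1}]$ that is divisible by the local denominators has a power that clears denominators globally, even though the cohomology of $E$ jumps (Proposition \ref{denom}). Second, \eqref{A} produces such a polynomial with $p(1)\in S$, even though $X$ may have few vector bundles (Proposition \ref{choice}).

\subsection{}
Section \ref{s1} collects background on Grothendieck groups, bivariant classes, deformation spaces and obstruction theories. In Section \ref{s2} we construct the pullback along the zero section. Section \ref{s3} proves the Main Theorem. Sections \ref{s4} and \ref{s5} contain the applications to torus localization and to Donaldson--Thomas (DT) theory.

\section{Preliminaries}\label{s1}

\subsection{Grothendieck groups}
\subsubsection{}
For a stack $X$, let $K_0(X)$ be the Grothendieck group of $\Db(X)$, or equivalently of coherent sheaves. It is a $K^0(X)$-module, and it does not change when $X$ is replaced by its classical truncation or its reduction. For a closed substack $Z$ with complement $U$, the sequence
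\begin{equation}\label{loc}
K_0(Z)\to K_0(X)\to K_0(U)\to0
\end{equation}
is exact. The usual proof rests on \cite[Proposition 15.4]{LMB}, whose argument uses only a smooth affine cover and applies to higher stacks.

A morphism $\nu$ of finite Tor-amplitude, or \emph{Tor-finite} morphism, has a pullback $\nu^*$ on $K_0$. We call $\nu$ \emph{confined} if, after every base change, $\nu_*$ has finite cohomological dimension and preserves $\Db$. Then $\nu_*$ is defined on $K_0$ and satisfies the base change and projection formulas \cite[Proposition A.1.5]{HLP}. Proper morphisms that are representable, or DM and tame, are confined.

For a stack over $\bA^1$, we write $\alpha|_c$ for the pullback of a class $\alpha$ to the fiber over $c$. Then
\begin{equation}\label{homotopy}
\alpha|_0=\alpha|_1\qquad\text{for }\alpha\in K_0(X\times\bA^1).
\end{equation}
Indeed, if $\bar\alpha$ extends $\alpha$ to $X\times\bP^1$, both sides equal $\pr_*\bigl((1-[\cO(-1)])\bar\alpha\bigr)$.

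\subsubsection{}
Let $K$ be a perfect complex of amplitude $\le0$. Its derived symmetric powers are perfect and commute with pullback. For a triangle $K'\to K\to K''$ of such complexes, $\Sym^nK$ has a finite filtration with graded pieces $\Sym^aK'\otimes\Sym^{n-a}K''$ \cite[\S25.2]{Lu}. Hence
\[
\Lambda_{-t}(K)=\Bigl(\sum_{n\ge0}[\Sym^nK]\,t^n\Bigr)^{-1}
\]
is multiplicative in triangles. In particular $\Lambda_{-t}(K[1])=\Lambda_{-t}(K)^{-1}$. Using even shifts, it extends to a homomorphism
\[
\Lambda_{-t}\colon K^0(X)\to1+tK^0(X)[[t]]
\]
compatible with pullback. For a vector bundle $V$, the Koszul complex gives $\Lambda_{-t}(V)=\sum(-t)^n[\Lambda^nV]$.

\subsubsection{}
A \emph{stratification} of $X$ is a chain of reduced closed substacks $X_{\mathrm{red}}=X_0\supset\dots\supset X_a=\emptyset$. Its $a$ \emph{strata} are the differences $X_i\setminus X_{i+1}$. It is \emph{adapted} to a perfect complex $P$ if all $h^j(P|_U)$ are locally free for every stratum $U$. The formation of these sheaves then commutes with further pullback. Adapted stratifications exist by generic freeness and noetherian induction.

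\subsection{Bivariant classes}
Let $W$ and $W'$ be stacks over $B$. An \emph{operation over $B$} from $W$ to $W'$ is a family of $K^0(B')$-linear maps
\[
K_0(W\times_BB')\to K_0(W'\times_BB'),
\]
one for each stack $B'$ over $B$, commuting with confined pushforwards and Tor-finite pullbacks along maps $B''\to B'$. Given $X\to Y$, an operation over $X$ is also an operation over $Y$.

A \emph{bivariant class} for $X\to Y$ is an operation over $Y$ from $Y$ to $X$. These classes form a $K^0(X)$-module $\opk(X\to Y)$. By linearity, their composition extends to localizations at sets $S$ and $S'$ as in the Main Theorem.

\begin{rmk}
Flat pullbacks and refined Gysin pullbacks are Tor-finite pullbacks, the latter along a derived base change of a regular immersion. So our classes restrict to bivariant classes in the sense of \cite{AS,Qu}.
\end{rmk}

\subsection{Linear stacks}
Let $P$ be a complex on $X$, bounded above with coherent cohomology. The \emph{linear stack} $\pi\colon\bV(P)\to X$ parametrizes maps $P\to\cO$. We denote its zero section by $0$. If $P\in D^{\le0}$, then $\bV(P)=\Spec\Sym P$. If $P$ is perfect of amplitude $\ge0$, then $\pi$ is smooth. If it is perfect of amplitude $\ge-1$, then $\pi$ is quasi-smooth, hence Tor-finite.

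A triangle $K\to P\to Q$ gives $\bV(Q)=\bV(P)\times_{\bV(K)}X$. So $\bV(Q)\to\bV(P)$ is a closed immersion when $K\in D^{\le0}$.

Let $\Gm$ act on $\bV(P)$ so that $P$ has weight one, and let $t$ be the character of weight one. We put
\[
\Kgr(\bV(P))=K_0([\bV(P)/\Gm]).
\]
This is a module over $K^0(X)[t^{\pm1}]$. For $P=0$ it equals $K_0(X)[t^{\pm1}]$.

\begin{lem}\label{thom}
\begin{enumerate}
\item If $Q$ is perfect of amplitude $\ge0$, then $\pi^*\colon K_0(X)\to K_0(\bV(Q))$ is bijective with inverse $0^*$. The same holds for $\Kgr$.
\item For any $P$, we have $K_0(\bV(P))=\Kgr(\bV(P))/(1-t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The zero section and the scaling map $m\colon\bV(Q)\times\bA^1\to\bV(Q)$ are maps between smooth $X$-stacks, so they are Tor-finite. Clearly $0^*\pi^*=\id$, and \eqref{homotopy} applied to $m^*\alpha$ gives $\pi^*0^*\alpha=\alpha$. For $\Kgr$, replace $X$ by $X\times B\Gm$.

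(2) The stack $\bV(P)$ is the complement of the zero section in the line bundle $\bV(t)$ over $[\bV(P)/\Gm]$. Now use \eqref{loc}, part (1), and the identity $0^*0_*=1-t$ for this line bundle.
\end{proof}

\subsection{Deformation spaces}\label{defsp}
For a derived $k$-algebra $A$ and a map $k[u]\to A$ sending $u$ to $a$, write $A/a=A\otimes_{k[u]}k$. Given $f\colon X\to Y$, define $D_f$ over $Y\times\bA^1$ by
\[
D_f(A,a)=Y(A)\times_{Y(A/a)}X(A/a).
\]
Hekking, Khan and Rydh prove that $D_f$ is a derived Artin stack whenever $f$ is a morphism locally of finite type between derived Artin stacks \cite[Theorem A]{HKR}. Over $\Gm$ it is $Y\times\Gm$. Since $A/0=A\oplus A[1]$, its fiber over $0$ is
\[
N_f=\bV(\bL_f[-1]).
\]
For classical $X$ and $Y$, the closure of $Y\times\Gm$ in the truncation of $D_f$ is the deformation to the intrinsic normal cone \cite{HKR}. If $f$ is smooth, so is $D_f\to Y\times\bA^1$, as it inherits the infinitesimal lifting property.

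The truncation of $D_f$ is a stack in our sense. It commutes with filtered colimits of discrete algebras, because $A/a$ is then $1$-truncated. Quasi-compactness of it and of its diagonals can be checked over $0$ and over $\Gm$. Before taking $K_0$ we always replace $D_f$ by its truncation. This does not affect the truncation of any base change.

\begin{lem}\label{bc}
Let $X\to Y\leftarrow Y'$ be classical stacks, let $X'$ be the truncation of $X\times_YY'$, and let $f'\colon X'\to Y'$ be the projection. Then $D_{f'}\to D_f\times_YY'$ is a closed immersion on truncations.
\end{lem}

\begin{proof}
A point of $D_f\times_YY'$ with values in a discrete algebra $(A,a)$ gives a map $\Spec A/a\to X\times_YY'$. The preimage of $X'$ is $\Spec B$, where $A/a\to B$ is bijective on $\pi_0$ and surjective on $\pi_1$. Let $J\subset\pi_1(A/a)=\operatorname{Ann}(a)\subset A$ be the kernel on $\pi_1$. Then $B$ is obtained from $A/a$ by attaching $2$-cells along generators of $J$, and then higher cells.

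For a discrete $A$-algebra $A'$, the ring $A'/a$ is $1$-truncated and $\pi_1(A'/a)\subset A'$. So the space of $A/a$-algebra maps $B\to A'/a$ is contractible if $JA'=0$, and empty otherwise. Thus the fiber of $D_{f'}$ over our point has truncation $\Spec A/J$.
\end{proof}

\subsection{Obstruction theories}\label{ot}
An \emph{obstruction theory} for $f$ is a map $\phi\colon E\to\bL_f$ from a perfect complex, with cone in $D^{\le-2}$. It induces a closed immersion
\[
\iota\colon N_f\to\bV(E[-1]).
\]
It is a \emph{perfect obstruction theory} (POT) if $E$ has amplitude $\ge-1$.

For $h=g\circ f$, a \emph{compatible triple} is a morphism $(f^*\phi_g,\phi_h,\phi_f)$ of distinguished triangles from $f^*E_g\to E_h\to E_f$ to $f^*\bL_g\to\bL_h\to\bL_f$, in which $\phi_g$ and $\phi_h$ are obstruction theories. By the five lemma, $\phi_f$ is then an obstruction theory too.

\begin{defn}\label{adm}
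Let $S\subset K^0(X)$ be multiplicative. A perfect complex $E$ is \emph{$S$-admissible} if there is an adapted stratification such that $\Lambda_{-1}(h^{-2i}(E|_U))$ is a unit in $S^{-1}K^0(U)$ for all strata $U$ and all $i\ge1$.
\end{defn}

\begin{lem}\label{spread}
If $X$ is an algebraic $1$-stack, this definition is equivalent to \eqref{A}.
\end{lem}

\begin{proof}
One direction is restriction. For the other, by noetherian induction it suffices to find one non-empty open stratum when $X$ is reduced. By \cite[Tag 06RC]{St} we may assume that $X$ is a gerbe over an integral affine scheme, and that $E$ has locally free cohomology. The generic fiber is a residual gerbe $\cG$, and all coherent sheaves on $\cG$ are locally free. So a relation $s=\Lambda_{-1}(V)\beta$ in $K^0(\cG)$, with $s\in S$, is witnessed by finitely many vector bundles and exact sequences. These spread out to an open substack.
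\end{proof}

\section{Gysin Maps for Perfect Complexes}\label{s2}

In this section $P$ is a perfect complex on a stack $X$. We also write $P$ for its pullback to any stack over $X$.

\subsection{Poincar\'e series}
For $M\in\Db([\bV(P)/\Gm])$, let $(0^*M)_n$ be the part of $0^*M$ of weight $n$.

\begin{lem}
The complex $(0^*M)_n$ lies in $\Db(X)$, and it vanishes for $n\ll0$.
\end{lem}

\begin{proof}
We may assume that $M$ is a sheaf and $X=\Spec A$. Choose a triangle of perfect complexes $P'\to P\to P''$, with $P'$ of amplitude $\ge1$ and $P''$ of amplitude $\le0$. The map $\bV(P'')\to\bV(P)$ is smooth, being a base change of $X\to\bV(P')$. It is equivariant, and the zero section factors through it. So we may replace $P$ by $P''$.

Now $M$ is a finitely generated graded module over $\pi_0C$, where $C=\Sym P$. Its weight spaces are coherent and vanish in very negative weights. The bar construction filters $0^*M=A\otimes_CM$ with graded pieces $C_{>0}^{\otimes j}\otimes_AM[j]$. In a fixed weight, only finitely many products
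\[
\Sym^{n_1}P\otimes\dots\otimes\Sym^{n_j}P\otimes M_l\qquad(n_1,\dots,n_j\ge1)
\]
are non-zero, and each lies in $\Db(X)$. In very negative weights there are none.
\end{proof}

We can therefore define
\[
\Phi_P\colon\Kgr(\bV(P))\to K_0(X)(\!(t)\!),\qquad[M]\mapsto\sum_n[(0^*M)_n]\,t^n.
\]
This map is $K^0(X)[t^{\pm1}]$-linear. It commutes with Tor-finite pullbacks along maps of stacks over $X$ and, by base change, with confined pushforwards.

A \emph{cut} of $P$ is a triangle of perfect complexes $K\to P\to Q$, where $K$ has amplitude $\le0$ and $Q$ has amplitude $\ge0$. Pulling back to $\bV(Q)$ and then pushing forward along the closed immersion $\bV(Q)\to\bV(P)$ gives a map
\[
\rho\colon K_0(X)[t^{\pm1}]\to\Kgr(\bV(P)).
\]
Since $\bV(Q)\times_{\bV(P)}X=\Spec\Sym(K[1])$, base change gives
\begin{equation}\label{cut}
\Phi_P(\rho\beta)=\Lambda_{-t}(K)\,\beta.
\end{equation}

Suppose that $X$ is classical and $P$ has locally free cohomology. Then $\tau_{<0}P\to P\to\tau_{\ge0}P$ is a cut, which we call \emph{canonical}. For this cut $\bV(Q)$ is the truncation of $\bV(P)$, so $\rho$ is bijective by Lemma \ref{thom}.

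\subsection{Generators}
A cut on a classical stack is \emph{diagonal} if the sheaves $h^j(K)$ are perfect of amplitude in $[-1,0]$ and if, smooth locally, the triangle splits and $K\simeq\bigoplus_jh^j(K)[-j]$. The blow-up in the next proof is a variant of one used by Hu and Li \cite{HuLi}.

\begin{lem}\label{gen}
The group $\Kgr(\bV(P))$ is generated by classes $\nu_*\rho\beta$, where $\nu\colon X'\to X$ is projective with $X'$ classical, $\rho$ comes from a diagonal cut of $\nu^*P$, and $\beta\in K_0(X')[t^{\pm1}]$. If $P=P_1\oplus P_2$, it suffices to use direct sums of cuts of $\nu^*P_1$ and $\nu^*P_2$.
\end{lem}

\begin{proof}
By \eqref{loc} and noetherian induction, we may assume that $X$ is classical and integral, and work modulo classes supported over smaller closed substacks.

Smooth locally, represent $P$ by a bounded complex $(P^\bullet,d)$ of free modules. The generic rank $r_j$ of $d^j$ is determined by the ranks of the $P^i$ and the generic ranks of the $h^i(P)$. The ideal $J_j$ of $r_j\times r_j$ minors of $d^j$ does not change when we add a contractible complex. So these ideals glue on $X$. Let $\nu\colon X'\to X$ be the blow-up of their product. Let $U$ be the complement of its center, a dense open substack on which $P$ has locally free cohomology.

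Locally on $X'$, some $r_j\times r_j$ minor of $d^j$ is a non-zero-divisor that divides all the others, and the larger minors vanish. By Cramer's rule, in suitable bases
\[
d^j=\begin{pmatrix}A_j&0\\0&0\end{pmatrix},
\]
where $\det A_j$ is a non-zero-divisor that is invertible over $U$. Hence $\ker d^j$ is a direct summand of $P^j$. The target of $A_j$ is a direct summand of $P^{j+1}$, and it lies in $\ker d^{j+1}$. It follows that $\nu^*P$ is locally the direct sum of the two-term complexes given by the $A_j$ and of shifted free modules.

Let $H\subset h^0(\nu^*P)$ be the subsheaf of sections vanishing over $U$. Locally it is the cokernel of $A_{-1}$. Let $Q$ be the cone of $H\to\tau_{\ge0}\nu^*P$, and let $K$ be the fiber of $\nu^*P\to Q$. The local decomposition shows that this is a diagonal cut, and over $U$ it is the canonical cut. So any $\alpha\in\Kgr(\bV(P))$ restricts over $U$ to a class $\rho\beta_U$. Extend $\beta_U$ to a class $\beta$ on $X'$. By \eqref{loc}, the class $\alpha-\nu_*\rho\beta$ is supported over $X\setminus U$.

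For a direct sum, blow up the ideals of both summands.
\end{proof}

\subsection{Denominators}
\begin{defn}
An element $q\in K^0(X)[t^{\pm1}]$ is a \emph{denominator} of $P$ if $q\Phi_P$ takes values in $K_0(X')[t^{\pm1}]$ over every stack $X'\to X$.
\end{defn}

We start with two-term complexes. The idea of comparing $\pi^*$ and $0_*$ stratum by stratum comes from \cite[\S1]{AKLPR}.

\begin{lem}\label{two}
Let $H$ be perfect of amplitude in $[-1,0]$, with an adapted stratification having $a$ strata. Let $p\in K^0(X)[t^{\pm1}]$.
\begin{enumerate}
\item If $\Lambda_{-t}(h^{-1}(H|_U))$ divides $p|_U$ for each stratum $U$, then multiplication by $p^a\Lambda_{-t}(H)$ preserves $K_0(X)[t^{\pm1}]$.
\item If $\Lambda_{-t}(h^{0}(H|_U))$ divides $p|_U$ for each stratum $U$, then multiplication by $p^a\Lambda_{-t}(H)^{-1}$ preserves $K_0(X)[t^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps $\pi^*,0_*\colon K_0(X)[t^{\pm1}]\to\Kgr(\bV(H))$ are defined. They satisfy
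\[
\Phi_H\pi^*=\id,\qquad\Phi_H0_*=\Lambda_{-t}(H),
\]
the second by \eqref{cut} with $Q=0$. On a stratum $U$, put $V_i=h^{-i}(H|_U)$ and take the canonical cut. Then $\rho$ is bijective and $\Phi_H\rho=\Lambda_{-t}(V_1)^{-1}$, so $\Phi_H$ is injective. Hence, over $U$,
\[
\pi^*=\rho\circ\Lambda_{-t}(V_1),\qquad0_*=\rho\circ\Lambda_{-t}(V_0).
\]

In case (1), $p$ kills the cokernel of $\pi^*$ over each stratum. Since $\pi^*$ is compatible with the sequences \eqref{loc}, $p^a$ kills its cokernel over $X$. So for every $\beta$ we can write $p^a0_*\beta=\pi^*\gamma$. Applying $\Phi_H$ gives $p^a\Lambda_{-t}(H)\beta=\gamma$.

In case (2), $p^a$ kills the cokernel of $0_*$ for the same reason. So we can write $p^a\pi^*\beta=0_*\gamma$, and then $p^a\beta=\Lambda_{-t}(H)\gamma$.
\end{proof}

We say that $p\in K^0(X)[t^{\pm1}]$ \emph{controls} $P$ if there is an adapted stratification such that $\Lambda_{-t}(h^j(P|_U))$ divides $p|_U$ in $K^0(U)[t^{\pm1}]$, for all strata $U$ and all odd $j<0$.

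\begin{prop}\label{denom}
If $p$ controls $P$, then a power of $p$ is a denominator of $P$. If there are $a$ strata and $P$ has amplitude $\ge-m$, where $m\ge0$, one can take $p^{a(m+1)}$.
\end{prop}

\begin{proof}
The hypothesis is stable under pullback, with the same $a$ and $m$. By Lemma \ref{gen} and \eqref{cut}, it therefore suffices to show that $p^{a(m+1)}\Lambda_{-t}(K)$ preserves $K_0(X)[t^{\pm1}]$ when $K\to P\to Q$ is a diagonal cut. Put $H_j=h^j(K)$, so that
\[
\Lambda_{-t}(K)=\prod_{j=-m}^0\Lambda_{-t}(H_j)^{(-1)^j}.
\]
Each $H_j[-j]$ is locally a direct summand of $P$, so the given stratification is adapted to $H_j$. On a stratum $U$ we have $h^j(K|_U)=h^j(P|_U)$ for $j<0$, because $Q$ has amplitude $\ge0$. The canonical filtration of $K$ thus gives exact sequences of vector bundles
\[
0\to h^0(H_j|_U)\to h^j(P|_U)\to h^{-1}(H_{j+1}|_U)\to0\qquad(j<0).
\]
For odd $j$, the polynomials $\Lambda_{-t}$ of both outer terms therefore divide $p|_U$. So Lemma \ref{two}(2) applies to $H_j$ for odd $j$, and Lemma \ref{two}(1) applies to $H_j$ for even $j$.
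\end{proof}

\subsection{Choosing the denominator}
Admissibility is a condition at $t=1$ on individual strata, whereas $p$ has to be a polynomial defined on all of $X$. We build it from the exterior powers of elements of $S$ and of their duals. The valuation argument below is that of Fatou's lemma on rational power series.

Let $A$ be a ring of Laurent polynomials over $\bZ$ in finitely many variables. For $s=\sum m_aa\in A$, where $a$ runs over the monomials, put $s^\vee=\sum m_aa^{-1}$ and $\Lambda_{-t}(s)=\prod(1-at)^{m_a}$.

\begin{lem}\label{fatou}
Let $x$ be one of the variables, and let $s\in(1-x)A$. Let $R\subset A$ be the subring generated by the coefficients of $\Lambda_{-t}(s)$ and $\Lambda_{-t}(s^\vee)$. Then there is $p\in R[t^{\pm1}]$, divisible by $1-xt$ in $A[t^{\pm1}]$, such that $p(1)$ is a power of $s$.
\end{lem}

\begin{proof}
It suffices to find $N$ and a Laurent polynomial $b$ over $R$ with $s^N=(1-x)b(x)$. Indeed, $p(t)=s^N-(1-t^{-1})b(t^{-1})$ then satisfies $p(1)=s^N$ and $p(x^{-1})=0$.

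Suppose that there are none. Then some prime $\mathfrak p$ of $R[x^{\pm1}]$ contains $1-x$ but not $s$. Choose a valuation ring of the fraction field of $A$ that dominates $R[x^{\pm1}]_{\mathfrak p}$. It has finite rank, since the field is finitely generated. As $-s$ is the coefficient of $t$ in $\Lambda_{-t}(s)$, the following claim gives a contradiction. In it, $s^\vee$ and $\Lambda_{-t}(s)\in F[[t]]$ are defined by the same formulas for elements of the group ring $\bZ[F^\times]$.

\smallskip
\emph{Claim. Let $O$ be a valuation ring of finite rank, with fraction field $F$ and maximal ideal $\mathfrak m$. Let $x\in1+\mathfrak m$ and $s=(1-[x])s'$ with $s'\in\bZ[F^\times]$. If $\Lambda_{-t}(s)$ and $\Lambda_{-t}(s^\vee)$ lie in $O[[t]]$, then $\Lambda_{-t}(s)\equiv1$ modulo $\mathfrak m$.}
\smallskip

We use induction on the rank. In rank zero, $x=1$ and $s=0$. Otherwise let $\mathfrak q$ be the prime of height one, and let $|\cdot|$ be the absolute value defined by $O_{\mathfrak q}$. Write $s=\sum m_a[a]$, so that
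\[
\Lambda_{-t}(s)\prod_{m_a<0}(1-at)^{-m_a}=\prod_{m_a>0}(1-at)^{m_a}.
\]
Suppose that $m_a\ne0$ and $|a|>1$. At $t=1/a$ the series $\Lambda_{-t}(s)$ converges to a non-zero element of the completion of $F$, while exactly one of the two products vanishes. This is impossible. Applying the same argument to $s^\vee$, we find that $|a|=1$ whenever $m_a\neq0$.

The ring $\bZ[F^\times]$ is graded by the absolute value, and $|x|=1$. So we may discard from $s'$ all terms with $|a|\ne1$, and assume that $s'\in\bZ[O_{\mathfrak q}^\times]$. Now reduce $x$, $s$ and $s'$ modulo $\mathfrak q$, and apply the induction hypothesis to $O/\mathfrak q$.
\end{proof}

\begin{prop}\label{choice}
If $E$ is $S$-admissible, then $E[-1]$ is controlled by some $p$ with $p(1)\in S$. In particular, $E[-1]$ has a denominator $q$ with $q(1)\in S$.
\end{prop}

\begin{proof}
Take a stratification as in Definition \ref{adm}. For each stratum $U$ and each $V=h^{-2i}(E|_U)$ with $i\ge1$, there are $s\in S$ and $\beta\in K^0(U)$ with $s|_U=\Lambda_{-1}(V)\beta$. After refining the stratification, we may assume that $\beta=[W_1]-[W_2]$, where $V,W_1,W_2$ are vector bundles of constant rank. We may multiply the polynomials found for the finitely many pairs $(U,V)$, so it is enough to treat one pair.

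Let $\varphi\colon\mathrm{Fl}\to U$ be the product of the complete flag bundles of $V$, $W_1$ and $W_2$. Then
\[
\varphi^*s=\prod_i(1-x_i)\cdot\sum_j\pm a_j
\]
for line bundles $x_i,a_j$, and $\varphi^*\Lambda_{-t}(V)=\prod(1-x_it)$. Regard the $x_i,a_j$ as the variables of a ring $A$. The resulting map $A\to K^0(\mathrm{Fl})$ respects duals and $\Lambda_{-t}$.

For each $i$, the proof of Lemma \ref{fatou} gives an expression $s^N-(1-t^{-1})b(t^{-1})$ in the coefficients of $\Lambda_{-t}(s)$ and $\Lambda_{-t}(s^\vee)$. These coefficients are defined on $X$. So the same expression defines $p_i\in K^0(X)[t^{\pm1}]$, such that $p_i(1)=s^N$ and $1-x_it$ divides the pullback of $p_i$ to $\mathrm{Fl}$.

Put $p=\prod p_i$. Then $\varphi^*(p|_U)=\varphi^*\Lambda_{-t}(V)\cdot c$ for some $c\in K^0(\mathrm{Fl})[t^{\pm1}]$. The functor $\varphi_*$ preserves perfect complexes and $\varphi_*\cO=\cO$. Hence $p|_U=\Lambda_{-t}(V)\cdot\varphi_*c$. The last assertion follows from Proposition \ref{denom}.
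\end{proof}

\subsection{The Gysin map}\label{gysin}
Let $q$ be a denominator of $P$. By Lemma \ref{thom}(2), the map $\alpha\mapsto(q\Phi_P(\alpha))|_{t=1}$ descends to
\[
0^!_{P,q}\colon K_0(\bV(P))\to K_0(X).
\]
The same holds over every $X'\to X$, and these maps form an operation over $X$. For a second denominator $q'$ we have
\begin{equation}\label{indep}
q'(1)\,0^!_{P,q}=0^!_{P,qq'}=q(1)\,0^!_{P,q'}.
\end{equation}
For a cut of $P$ over any $X'$, and $\beta\in K_0(X')$, formula \eqref{cut} becomes
\begin{equation}\label{value}
0^!_{P,q}(\rho\beta)=e_q(K)\beta,\qquad\text{where }e_q(K)\beta:=\bigl(q\Lambda_{-t}(K)\beta\bigr)\big|_{t=1}.
\end{equation}
When $q(1)\in S$, we define the \emph{Euler class} of $K$ to be the operator
\[
\Lambda_{-1}(K)=q(1)^{-1}e_q(K).
\]
It does not depend on $q$, and for a vector bundle it is the usual Euler class.

\begin{lem}\label{fubini}
\begin{enumerate}
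\item Let $X$ be a stack over $B$, and let $c\in\opk(W\to B)$. Then $c\circ0^!_{P,q}=0^!_{P,q}\circ c$.
\item If $q_i$ is a denominator of $P_i$ for $i=1,2$, then $q_1q_2$ is a denominator of $P_1\oplus P_2$, and
\[
0^!_{P_1\oplus P_2,\,q_1q_2}=0^!_{P_2,q_2}\circ0^!_{P_1,q_1}.
\]
On the right, $0^!_{P_1,q_1}$ is applied over the base $\bV(P_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We check both statements on the generators of Lemma \ref{gen}. All maps involved commute with $\nu_*$, so it is enough to consider classes $\rho\beta$.

(1) The class $c$ commutes with $\rho$, which is a smooth pullback followed by a closed pushforward. It commutes with $e_q(K)$ because it is linear over the coefficients of $q\Lambda_{-t}(K)$. Now use \eqref{value}.

(2) Take a direct sum of cuts $K_i\to P_i\to Q_i$, so that $\rho=\rho_2\rho_1$. By \eqref{cut}, each $q_i\Lambda_{-t}(K_i)$ preserves Laurent polynomials. So their product does too, and $q_1q_2$ is a denominator. The left side of the formula sends $\rho\beta$ to $e_{q_2}(K_2)e_{q_1}(K_1)\beta$. So does the right side, since the operation $0^!_{P_1,q_1}$ commutes with $\rho_2$.
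\end{proof}

\begin{rmk}
If $P$ has amplitude $\ge0$, we can take $q=1$, and then $0^!_{P,1}=0^*$. If $P$ has amplitude $\ge-1$, then $q(1)^{-1}0^!_{P,q}$ is left inverse to $\pi^*$. It is thus the $K$-theoretic counterpart of the map defined in \cite{AKLPR}. For longer complexes, in general neither $0^*$ nor $\pi^*$ is defined on $K_0$.
\end{rmk}

\section{Virtual Pullbacks}\label{s3}

\subsection{The specialization map}
Let $f\colon X\to Y$ be a morphism of classical stacks, and let $\alpha\in K_0(Y')$ for some $Y'\to Y$. Pull $\alpha$ back to $Y'\times\Gm$, and use \eqref{loc} to extend it to a class $\tilde\alpha$ on $D_f\times_YY'$. Put
\[
\sigma_f(\alpha)=\tilde\alpha|_0\in K_0(N_f\times_YY').
\]
This does not depend on the extension, because $i^*i_*=0$ for the inclusion $i$ of the fiber over $0$. Confined pushforwards, Tor-finite pullbacks and multiplication by $K^0(Y')$ take extensions to extensions, and they commute with restriction to the fiber. So $\sigma_f$ is an operation over $Y$.

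\subsection{Virtual pullbacks}
\begin{defn}
Let $E\to\bL_f$ be an $S$-admissible obstruction theory, and put $P=E[-1]$. By Proposition \ref{choice}, $P$ has a denominator $q$ with $q(1)\in S$. Set
\[
f^!_q=0^!_{P,q}\circ\iota_*\circ\sigma_f,\qquad f^!=q(1)^{-1}f^!_q.
\]
We call $f^!$ the \emph{virtual pullback}, and $\cO^\vir_X=f^![\cO_Y]\in S^{-1}K_0(X)$ the \emph{virtual structure sheaf}.
\end{defn}

By \eqref{indep}, $f^!$ does not depend on $q$.

\subsection{Bivariance}
The next theorem is part (1) of the Main Theorem.

\begin{thm}\label{biv}
\begin{enumerate}
\item We have $f^!_q\in\opk(X\to Y)$, and so $f^!\in S^{-1}\opk(X\to Y)$.
\item Give the classical base change $f'\colon X'\to Y'$ the induced obstruction theory $E|_{X'}\to\bL_{f'}$. Then $f'^!_q=f^!_q$ on all stacks over $Y'$.
\item The class $f^!_q$ commutes with every $c\in\opk(W\to Y)$.
\item If $f$ is a DM morphism of algebraic stacks over a field and $E$ is a POT, then $f^!$ is the virtual pullback of \cite{Qu}.
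\end{enumerate}
\end{thm}

\begin{proof}
(1) Each of the three factors of $f^!_q$ is an operation over $Y$.

(2) The closed immersion of Lemma \ref{bc} is an isomorphism over $\Gm$, so pushforward along it takes extensions to extensions. Hence $\sigma_f$ is $\sigma_{f'}$ followed by pushforward along $N_{f'}\to N_f\times_YY'$. The composite of this map with $\iota$ is the immersion given by the induced obstruction theory.

(3) By definition, $c$ commutes with $\iota_*$ and with the pullbacks that define $\sigma_f$. It commutes with $0^!_{P,q}$ by Lemma \ref{fubini}(1).

(4) We take $q=1$, so that $0^!_{P,1}$ is the Gysin map of the vector bundle stack $\bV(P)$. By \S\ref{defsp}, we may choose $\tilde\alpha$ on the deformation to the intrinsic normal cone. This gives Qu's definition.
\end{proof}

\subsection{Functoriality}
We now prove part (2) of the Main Theorem. As in \cite{KKP,Ma,Qu}, we use a double deformation space. Here it is built from the spaces of \S\ref{defsp}.

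\begin{thm}\label{func}
Let $f\colon X\to Y$, $g\colon Y\to Z$ and $h=g\circ f$ carry a compatible triple of obstruction theories. Assume that $E_f$ is $S$-admissible, $E_g$ is $S'$-admissible, and $f^*S'\subset S$. Then $E_h$ is $S$-admissible and $h^!=f^!\circ g^!$ in $S^{-1}\opk(X\to Z)$.
\end{thm}

\begin{proof}
We write $P_f=E_f[-1]$, and similarly for the other complexes.

\emph{Step 1: the third arrow.} Choose a homotopy making the square formed by $f^*\phi_g$ and $\phi_h$ commute. Let $\phi'_f\colon E_f\to\bL_f$ be the induced map on cofibers. It need not equal $\phi_f$. However, over $X\times\bA^1$, the map $(1-\tau)\phi_f+\tau\phi'_f$ also completes $(f^*\phi_g,\phi_h)$ to a morphism of triangles. By the five lemma its cone lies in $D^{\le-2}$, so it defines a closed immersion $N_f\times\bA^1\to\bV(P_f)\times\bA^1$. By \eqref{homotopy}, the maps $\phi_f$ and $\phi'_f$ give the same operation $\iota_{f*}$. So we may assume that $\phi_f=\phi_f'$.

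\emph{Step 2: a family of complexes.} On $X\times\bA^1$, with coordinate $u$, let $\tilde E$ and $\tilde L$ be the pushouts of
\[
E_h\longleftarrow f^*E_g\xrightarrow{\ u\ }f^*E_g\qquad\text{and}\qquad\bL_h\longleftarrow f^*\bL_g\xrightarrow{\ u\ }f^*\bL_g.
\]
The chosen homotopy gives a map $\tilde\phi\colon\tilde E\to\tilde L$. It equals $\phi_h$ at $u=1$ and $\phi_f\oplus f^*\phi_g$ at $u=0$. There are compatible triangles $f^*E_g\to\tilde E\to E_f$ and $f^*\bL_g\to\tilde L\to\bL_f$. So the cone of $\tilde\phi$ lies in $D^{\le-2}$, and we get a closed immersion
\[
\tilde\iota\colon\bV(\tilde L[-1])\to\bV(\tilde P).
\]

On a stratum adapted to $f^*E_g$, $\tilde E$ and $E_f$, the long exact cohomology sequence is a bounded exact complex of vector bundles. Therefore $\Lambda_{-t}(h^j\tilde E)$ divides $\Lambda_{-t}(h^jf^*E_g)\Lambda_{-t}(h^jE_f)$ on this stratum. Restricting to $u=1$ shows that $E_h$ is $S$-admissible.

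Choose $p_f$ and $p_g$ as in Proposition \ref{choice}. The same divisibility shows that $p_f\cdot f^*p_g$ controls $\tilde P$. By Proposition \ref{denom}, for large $N$ the elements
\[
q_f=p_f^N,\qquad q_g=p_g^N,\qquad q=q_f\cdot f^*q_g
\]
are denominators of $P_f$, $P_g$ and $\tilde P$ respectively. In particular, $q$ is a denominator of $P_h$.

\emph{Step 3: the double deformation.} Define $\mathbf D$ over $Z\times\bA^2$ by
\begin{align*}
\mathbf D(A,u,v)&=D_g(A,uv)\times_{D_g(A,v)}D_h(A,v)\\
&=D_g(A,uv)\times_{Y(A/v)}X(A/v),
\end{align*}
using the natural map $A/uv\to A/v$. By the first formula, it is a derived Artin stack whose truncation is a stack in our sense. It has the following restrictions.
\begin{enumerate}
\item[(a)] Over $u=1$ it is $D_h$.
\item[(b)] Over $v\ne0$ it is $D_g\times\Gm$, with $uv$ as the parameter of $D_g$. In particular, over $uv\ne0$ it is $Z\times\Gm^2$.
\item[(c)] Over $u=0$ it is $N_g\times_YD_f$. Indeed, the map $A\oplus A[1]\to A/v$ factors through $A$, since its target is discrete in the universal case $A=k[v]$.
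\item[(d)] Over $v=0$ it is $\bV(\tilde L[-1])$. Indeed, $A/uv\to A/v$ is then the endomorphism of $A\oplus A[1]$ that multiplies $A[1]$ by $u$. So $D_g(A,uv)\to D_g(A,v)$ is scaling by $u$ on $N_g$.
\end{enumerate}
At the origin, (c) and (d) give the same identification with $N_g\times_YN_f$. This is because both come from the factorization through $A$ of the endomorphism of $A\oplus A[1]$ that kills $A[1]$.

Let $\alpha\in K_0(Z')$ for some $Z'\to Z$. We omit the base change to $Z'$ from the notation. Pull $\alpha$ back to $Z\times\Gm^2$ and extend it to $\tilde\alpha\in K_0(\mathbf D)$. Put
\[
\gamma=\tilde\alpha|_{v=0}\in K_0(\bV(\tilde L[-1])).
\]
By (a), we have $\gamma|_{u=1}=\sigma_h\alpha$. By (b), the class $\tilde\alpha|_{u=0}$ restricts over $v\ne0$ to the pullback of $\sigma_g\alpha$. Hence, by (c),
\[
\gamma|_{u=0}=(\tilde\alpha|_{u=0})|_{v=0}=\sigma_f\sigma_g\alpha.
\]

\emph{Step 4: conclusion.} Apply \eqref{homotopy} to the class $0^!_{\tilde P,q}\,\tilde\iota_*\gamma$ on $X\times\bA^1$. The operations $0^!_{\tilde P,q}$ and $\tilde\iota_*$ commute with restriction to the fibers, so
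\begin{align*}
h^!_q\alpha&=0^!_{P_f\oplus f^*P_g,\,q}\,(\iota_f\times\iota_g)_*\,\sigma_f\sigma_g\alpha\\
&=0^!_{P_g,q_g}\,0^!_{P_f,q_f}\,\iota_{f*}\,\sigma_f(\iota_{g*}\sigma_g\alpha)\\
&=0^!_{P_g,q_g}\,f^!_{q_f}(\iota_{g*}\sigma_g\alpha)\\
&=f^!_{q_f}\,g^!_{q_g}\alpha.
\end{align*}
The second equality uses Lemma \ref{fubini}(2) and the fact that $\sigma_f$ commutes with $\iota_{g*}$. The last one uses Lemma \ref{fubini}(1) for $c=f^!_{q_f}$. Thus $h^!_q=f^!_{q_f}\circ g^!_{q_g}$ in $\opk(X\to Z)$. Dividing by $q(1)$ proves the theorem.
\end{proof}

\begin{rmk}
Suppose that $E_g$ and $E_h$ are POTs, related by a map $f^*E_g\to E_h$ compatible with the cotangent complexes. The only higher obstruction space of its cone $E_f$ at $x$ is dual to the cokernel of the map of obstruction spaces $\mathrm{Ob}_{X,x}\to\mathrm{Ob}_{Y,f(x)}$. The identity $f^!\cO^\vir_Y=\cO^\vir_X$ of \cite{Qu} needs this cokernel to vanish. By Theorem \ref{func}, it is enough that its Euler class be invertible at every point.
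\end{rmk}

\subsection{Excess intersection formula}
\begin{prop}\label{excess}
Let $\phi\colon E\to\bL_f$ be an $S$-admissible obstruction theory.
\begin{enumerate}
\item If $f$ is smooth and $K$ is the fiber of $\phi[-1]$, then $f^!=\Lambda_{-1}(K)\circ f^*$.
\item If $f$ is a closed immersion, then $f^!\circ f_*=\Lambda_{-1}(E[-1])$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $D_f\to Y\times\bA^1$ is smooth, $\sigma_f$ is the pullback along $N_f\to Y$. The triangle $K\to E[-1]\to\bL_f[-1]$ is a cut, and $\iota_*\sigma_f=\rho f^*$. Now use \eqref{value}.

(2) The classical base change of $f$ along itself is $\id_X$. By Theorem \ref{biv}, $f^!f_*$ is the virtual pullback of $\id_X$ for the obstruction theory $E\to0$. So (1) applies.
\end{proof}

\subsection{Optimality}
We prove part (3) of the Main Theorem. Let $k$ be a field, and let $\cG$, $S$ and $V_2,\dots,V_n$ be as in that statement. Let $V_\ev$ and $V_\odd$ be the sums of the $V_j$ over even and odd $j$, and let $r$ be the rank of $V_\odd$. On $X=\cG\times\bP^r$, put
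\[
E_\ev=\bigoplus_{j\text{ even}}V_j[j],\qquad E_\odd=\bigoplus_{j\text{ odd}}V_j(1)[j].
\]
Take $f=g=h=\id_X$, with the compatible triple
\[
E_g=E_\ev[-1]\xrightarrow{\ 0\ }E_h=E_\odd\longrightarrow E_f=E_\odd\oplus E_\ev.
\]
The complexes $E_g$ and $E_h$ lie in odd degrees, so they are $\{1\}$-admissible. At every point, the higher obstruction spaces of $E_f$ are the pullbacks of the $V_j$.

\begin{prop}\label{sharp}
If $\Lambda_{-1}(V_\ev)$ is not a unit in $S^{-1}K^0(\cG)$, then no $c\in S^{-1}\opk(X\to X)$ satisfies $h^!=c\circ g^!$.
\end{prop}

\begin{proof}
By Proposition \ref{excess}, $g^!=\Lambda_{-1}(V_\ev)$ and $h^!=\Lambda_{-1}(V_\odd(1))$. So such a class would give
\[
\Lambda_{-1}(V_\ev)\cdot c[\cO_X]=\sum_{i=0}^r(-\ell)^i[\Lambda^iV_\odd]
\]
in $S^{-1}K_0(X)=S^{-1}K^0(\cG)[\ell]/(1-\ell)^{r+1}$, where $\ell=[\cO(1)]$. Reduce modulo a maximal ideal of $S^{-1}K^0(\cG)$ containing $\Lambda_{-1}(V_\ev)$. The left side vanishes. The right side does not, since it is a polynomial in $\ell$ of degree at most $r$ with constant term $1$.
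\end{proof}

\begin{rmk}
The values of $g^!$ and $h^!$ used here are forced. Consider any extension of the virtual pullbacks for POTs to admissible obstruction theories that is compatible with base change, composition and enlarging $S$. For a vector bundle $V$, put $W=V\otimes t$ on $X\times B\Gm$ and invert $\Lambda_{-t}(V)$. The triples $W[j]\to0\to W[j+1]$ show that, for odd $j$, the obstruction theory $W[j]$ gives the class $\Lambda_{-t}(V)$. This element acts injectively on each $K_0(X')[t^{\pm1}]$, so the equality holds on these groups before localization. Pulling back to $X$, we find that $V[j]$ gives $\Lambda_{-1}(V)$.
\end{rmk}

\begin{rmk}
Proposition \ref{sharp} concerns conditions imposed point by point. An individual complex may violate \eqref{A} and still have denominator $1$, through a global cancellation. An example is $E=V[2]\oplus V[3]$.
\end{rmk}

\section{A Virtual Localization Formula}\label{s4}

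The $K$-theoretic localization formula was proved in \cite[Theorem 3.3]{Qu} for schemes and in \cite{KS} for DM stacks, in both cases for a two-term virtual normal bundle with a global resolution. For Chow groups the resolution was removed in \cite{AKLPR}. We follow the strategy of \cite{CKL,AKLPR}, and allow a virtual normal bundle of any length.

\subsection{Notation and conventions}
Let $k$ be a field, and let a split torus $T$ act on a DM stack $X$ of finite type, with quasi-compact and separated diagonal. After reparametrizing the action by an isogeny of $T$, there is a closed fixed substack $i\colon X^T\to X$ with the following properties (\cite[Appendix A]{AKLPR}; see also \cite[Proposition 1]{GP}).
\begin{itemize}
\item The action on $X^T$ is trivial.
\item Every point whose stabilizer in $T$ has full dimension lies in $X^T$.
\item The cone of $(i^*\bL_X)^\fix\to\bL_{X^T}$ lies in $D^{\le-2}$.
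\end{itemize}
We assume that this reparametrization has been made.

Write $K_0^T(X)=K_0([X/T])$. Let $S$ be generated by the classes $1-\chi$ for the non-trivial characters $\chi$ of $T$. Let $E$ be an obstruction theory for $[X/T]\to BT$, and decompose
\[
i^*E=E^\fix\oplus N^\vee
\]
into its fixed and moving parts. Then $E^\fix$ is an obstruction theory for $X^T$.

\subsection{The formula}
\begin{thm}
Assume that $E^\fix$ is a POT. Then $E$ is $S$-admissible, the Euler class $\Lambda_{-1}(N^\vee)$ is defined and invertible, and
\[
\cO_X^\vir=i_*\bigl(\Lambda_{-1}(N^\vee)^{-1}\,\cO^\vir_{X^T}\bigr)\qquad\text{in }S^{-1}K_0^T(X).
\]
\end{thm}

\begin{proof}
At a point $x$ of $[X/T]$ outside $[X^T/T]$, the stabilizer maps into the kernel of a non-trivial character $\chi$. So $\chi$ is a trivial line bundle on $\cG_x$, and $S^{-1}K^0(\cG_x)=0$. By Lemma \ref{spread}, applied to $\cO[2]$, the same vanishing holds on the strata of some stratification of the complement of $[X^T/T]$. By \eqref{loc}, the map $i_*$ is therefore surjective after inverting $S$.

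The residual gerbe at a fixed point is $\cG\times BT$, where $\cG$ is a gerbe with finite stabilizer of some order $n$. For a vector bundle $V$ of rank $r$ on $\cG$, the series $(1-t^n)^r/\Lambda_{-t}(V)$ is a polynomial. This can be checked on Brauer characters, which detect the elements of $K^0(\cG)$, and there it holds because all eigenvalues are $n$-th roots of unity. Hence $\Lambda_{-1}(V\otimes\chi)$ divides $(1-\chi^n)^r$. So every vector bundle on $\cG\times BT$ without fixed part has invertible Euler class.

It follows that $E$, $N^\vee[1]$ and $N^\vee[2]$ are $S$-admissible. Since $X$ is DM, $N^\vee$ has amplitude $\le0$. So $\Lambda_{-1}(N^\vee)$ and $\Lambda_{-1}(N^\vee[1])$ are defined by \S\ref{gysin}. They are mutually inverse, because the corresponding series are.

The map $i^*E\to\bL_{X^T}$ vanishes on the moving part. So the triangle
\[
i^*E\to E^\fix\to N^\vee[1]
\]
underlies a compatible triple, and Theorem \ref{func} gives $i^!\cO^\vir_X=\cO^\vir_{X^T}$. Write $\cO_X^\vir=i_*\beta$. By Proposition \ref{excess}(2), we get $\Lambda_{-1}(N^\vee)\beta=\cO^\vir_{X^T}$.
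\end{proof}

\section{Virtual Structure Sheaves in DT Theory}\label{s5}

\subsection{Setup}
Let $k$ be a field, $G$ a smooth affine group with Lie algebra $\fg$, and $T$ a split torus with a non-trivial character $\kappa$. Let $G\times T$ act on an algebraic space $W$ over a scheme $B$, and consider
\[
f\colon X=[W/(G\times T)]\to B\times BT.
\]
An obstruction theory $E$ for $f$ is \emph{$\kappa$-symmetric} if $E\simeq\kappa\otimes E^\vee[1]$. By Serre duality, such theories arise on stacks of sheaves on a Calabi--Yau threefold when $T$ scales the volume form; see, e.g., \cite{KLT}. They have amplitude in $[-2,1]$, and they are not POTs once some stabilizer in $G$ has positive dimension.

\subsection{The virtual structure sheaf}
\begin{thm}
Let $s=\Lambda_{-1}(\kappa\otimes\fg)$. A $\kappa$-symmetric obstruction theory is admissible for the powers of $s$, and so defines a class
\[
\cO^\vir_X\in K_0^{G\times T}(W)[s^{-1}].
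\]
This class is deformation invariant: for a regular immersion $b\colon B'\to B$ with classical base change $X'$, we have $b^!\cO^\vir_X=\cO^\vir_{X'}$.
\end{thm}

\begin{proof}
On an adapted stratum $U$, the vector bundle $h^1(E|_U)=h^1(\bL_f|_U)$ is a quotient of $\fg^\vee$. By symmetry, $h^{-2}(E|_U)=\kappa\otimes h^1(E|_U)^\vee$ is a subbundle of $\kappa\otimes\fg$. So its Euler class divides $s$, and there are no other higher obstruction spaces. Deformation invariance follows from parts (1) and (2) of Theorem \ref{biv}.
\end{proof}

\begin{rmk}
Take $W=B=\Spec k$ and $E=\fg^\vee[-1]\oplus\kappa\otimes\fg[2]$. Then Proposition \ref{excess}(1) gives $\cO^\vir_X=s^{-1}$. So in general the whole of $s$ has to be inverted.
\end{rmk}

\end{document}
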